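# A short proof of the Lang–Vojta bound for a moving conic and two lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Turchet's degree bound for sections of a threefold fibred in complements of a conic and two lines. The gcd theorem used in earlier proofs is replaced by a direct estimate for one Wronskian. The bound as originally stated needs an exceptional set. We show that this set consists of exactly ten lines, and we improve the constants.

## 1. Results and context

Let $C$ be a smooth projective curve of genus $g$ over an algebraically closed field $\kappa$ of characteristic $0$, and put $K=\kappa(C)$. Let $S\subset C$ be finite with $\#S\ge2$, and put $\chi=2g-2+\#S\ge 0$. Let $\mathcal O$ be the ring of regular functions on $C\setminus S$. A *unit* is an element of $\mathcal O^*$. We identify points of $C$ with valuations and write
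$$H(f_0:\dots:f_n)=-\sum_{v\in C}\min_i v(f_i),\qquad H(f)=H(1:f).$$

Fix a unit $\lambda$ and put $Q(X)=X^2+\lambda X+1$. A section avoiding the line at infinity, the line $x=0$ and the conic $y^2=Q(x)$ is a solution of
$$y^2=1+\lambda x+x^2+u,\qquad x,u\in\mathcal O^*,\quad y\in\mathcal O.\tag{1}$$
Call a solution *exceptional* if
$$Q(x)=0\quad\text{or}\quad \pm y\in\{\,x+1,\ \ x-1,\ \ x+\lambda/2,\ \ \lambda x/2+1\,\}.\tag{2}$$
These equations define ten lines. Four join a point where the conic meets one boundary line to a point where it meets the other. The other six are the tangents to the conic through the nodes of the boundary.

**Theorem A.** *Every non-exceptional solution of (1) satisfies*
$$h:=H(1:\lambda x:x^2:u)\le 2^{12}\,(\chi+H(\lambda)).$$

Note that $H(u)\le h$ and $H(x)\le H(1:x:y)\le h/2$. The geometric form is as follows.

**Theorem B.** *Let $D\subset C\times\mathbb P^2$ be a divisor whose geometric generic fibre is a smooth conic and two lines with normal crossings. Fix a Segre embedding of $C\times\mathbb P^2$. There is an effectively computable constant $C_2$, independent of $S$, such that every section $\sigma$ that avoids $D$ over $C\setminus S$ either satisfies*
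$$\deg\sigma(C)\le 2^{11}\chi+C_2$$
*or lies on one of the ten lines above in the generic fibre. For the single isotrivial configuration $\lambda=0$, four conics are added to the ten lines.*

### The exception is necessary

Theorem B is the main theorem of Turchet [Tu, Theorem 1.3], with one correction. That theorem is stated without an exceptional set, and in that form it is false. Take $C=\mathbb P^1$ with coordinate $s$, and let $\lambda=s$ and $S=\{0,\pm2,\infty\}$. Over $C\setminus S$ the conic is smooth and the boundary has normal crossings. For every $n\ge 2$,
$$x=s^n,\qquad y=s^n+s/2,\qquad u=s^2/4-1$$
solves (1), with $\chi=2$ and $H(x)=n$. Since $x$ is a regular function on the affine threefold, these sections have unbounded degree in every fixed projective embedding. Even their images in $\mathbb P^2$ have degree $n$.

The same example shows that the trichotomy in [Tu, Theorem 4.2] needs correcting, and Theorem A is its corrected form. In §6 we check that none of the ten lines can be omitted. Thus we prove the bound with the smallest possible exceptional set.

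### Earlier work

- Corvaja and Zannier [CZ1] treated constant $\lambda$. They bounded the degree of the plane image by $2^{15}\cdot35\max(1,\chi)$.
- Turchet [Tu] adapted their proof to variable $\lambda$. His height bound is $2^{12}(58\chi+28H(\lambda))+16H(\lambda)$, and the coefficient of $\chi$ in his degree bound is $2^{14}\cdot58$.
- The method was extended to ramified covers of $\mathbb G_m^2$ in [CZ2], and to their non-split forms by Capuano and Turchet [CT].
- Guo, Nguyen, Sun and Wang [GNSW] treated all dimensions. Their statement includes an effectively computable exceptional set.

All these proofs rest on a general gcd theorem for units. In dimension two it is [CZ1, §2]. Its proof uses a Wronskian of monomials and of the functions $a^i(1-a)/(1-b)$, approximation by geometric series, and a local analysis in four cases. The paper [GNSW] uses a function field version of Levin's gcd theorem [Le].

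### What is new

The main simplification is Lemma 2(b). The Wronskian of the plain differences $m_i-1$ already bounds their common zeros, by a local estimate that is the same at every point of $S$. Twelve monomials suffice for the theorem.

We also dispense with the second resultant in [CZ1, Tu], the lemma transferring multiplicative relations, and the separate treatments of vanishing subsums and vanishing coefficients. The degenerate solutions are handled by one lemma in one variable, which also produces the ten lines. No Diophantine theorem is quoted. We use only Riemann–Hurwitz, Gauss's lemma and the formal properties of Wronskians.

The idea of differentiating (1) and counting common zeros is due to Corvaja and Zannier. Inequality (3) and Lemma 2(a) are classical [BM, Vo, Za]; see [Gr] for a recent account. The choice of basis in Lemma 2(b) is in the spirit of Levin's use of the Subspace Theorem [Le]. Dolce and Zucconi [DZ] use a Wronskian for an analogous problem on abelian varieties. Exceptional curves over the ground field are studied in [CaT], and we claim no novelty for the lines themselves.

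**Outline.** Up to small errors, $y$ has at least $h/2$ zeros. At each of them, $(x,u)$ agrees with one of two points of small height, so one of these points accounts for $h/4$ zeros. The Wronskian allows only $5h/22$, and $5/22<1/4$.

## 2. Conventions

For $f_1,\dots,f_n\in\mathcal O$, let
$$N(f_1,\dots,f_n)=\sum_{v\notin S}\min_i v(f_i)$$
be the number of their common zeros outside $S$. We use the following standard facts.

**Heights.** For nonconstant $f$, the height $H(f)=[K:\kappa(f)]$ is the number of zeros of $f$. Both $H(f\pm f')$ and $H(ff')$ are at most $H(f)+H(f')$. Projective height is subadditive under coordinatewise products. It is unchanged on appending a $\kappa$-linear combination of the coordinates.

**Logarithmic forms.** If $f$ is a unit, then $d\log f=df/f$ is a global section of $\Omega_C(S)$, a line bundle of degree $\chi$. A nonzero section has exactly $\chi$ zeros. Sections that are not all zero satisfy $H(\omega_0:\dots:\omega_n)\le\chi$.

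**Covers.** On passing to a cover of degree $e$, we replace $S$ by its preimage and divide $H$, $N$ and $\chi$ by $e$. Heights are then unchanged. By Riemann–Hurwitz, so is $\chi$ if the cover is unramified outside $S$. The inequalities in our lemmas are homogeneous, so they remain valid with this convention.

**Polynomials.** The height $H(G)$ of a polynomial is the projective height of its coefficients. By Gauss's lemma, it is the sum of the heights of its roots.

**Lemma 1.** *Let $G\in\mathcal O[T]$ be monic of degree at most $4$. We can enlarge $S$ and pass to a cover, increasing $\chi$ by at most $7H(G)$, so that $G$ splits and all nonzero roots and nonzero differences of roots are units.*

*Proof.* Let $\Delta$ be the product of the distinct nonzero roots and of the differences $\theta-\theta'$ over ordered pairs of distinct roots. It is a nonzero element of $\mathcal O$. Each root occurs in at most seven factors, so $H(\Delta)\le7H(G)$. Add the zeros of $\Delta$ to $S$. The factors of $\Delta$ are integral, so they become units. The squarefree part of $G$ now has unit discriminant, so its splitting field is unramified outside $S$. ∎

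## 3. The Wronskian

Let $V\subset\mathcal O$ be a $\kappa$-vector space with basis $f_1,\dots,f_n$. Its Wronskian
$$W=\det\big(d^{\,j-1}f_i/dz^{\,j-1}\big)\,(dz)^{\binom n2}$$
is a nonzero rational section of $\Omega_C^{\otimes\binom n2}$. It is independent of the nonconstant function $z$ and, up to a constant factor, of the basis. Multiplying all the $f_i$ by $f$ multiplies $W$ by $f^n$.

Taking for $z$ a local parameter at $v$, we get
$$v(W)\ge\sum_i v(f_i)-\binom n2\qquad\text{and}\qquad v(W)\ge n\min_i v(f_i).$$
Use the first inequality at each $v\in S$, with any basis $f_{v,1},\dots,f_{v,n}$ of $V$, and use the second outside $S$. Since $\sum_v v(W)=\binom n2(2g-2)$, we obtain
$$\sum_{v\in S}\sum_{i=1}^n v(f_{v,i})+n\,N(f_1,\dots,f_n)\le\binom n2\chi.\tag{3}$$

**Lemma 2.**

(a) *If the units $f_1,\dots,f_n$ are linearly independent over $\kappa$, then*
$$H(f_1:\dots:f_n)\le N(f_1+\dots+f_n)+\tbinom n2\chi.$$

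(b) *If the units $m_0=1,m_1,\dots,m_n$ are linearly independent over $\kappa$, then*
$$n\,N(m_1-1,\dots,m_n-1)\le H(m_0^{-1}:\dots:m_n^{-1})+\tbinom n2\chi.$$

*Proof.* Recall that $\sum_{v\in S}v(f)=-N(f)$ for nonzero $f\in\mathcal O$. For a unit this sum is $0$.

(a) Let $V$ be the span of the $f_i$. At $v\in S$, replace an $f_i$ of least valuation by $f_1+\dots+f_n$. The double sum in (3) is then $H(f_1:\dots:f_n)-N(f_1+\dots+f_n)$.

(b) Let $V$ be the span of the $m_i-1$. At $v\in S$, choose $k\in\{0,\dots,n\}$ with $v(m_k)$ greatest, and use the basis $m_i-m_k$ for $i\ne k$. Since $v(m_i-m_k)\ge v(m_i)$, the double sum in (3) is at least
$$\sum_{v\in S}\Big(\sum_{i=0}^n v(m_i)-\max_i v(m_i)\Big)=-H(m_0^{-1}:\dots:m_n^{-1}).\qquad∎$$

For coprime integers $p\ge0$ and $q$, define the *width* of $(p,q)$ to be
$$w=\max(0,2p,q)-\min(0,2p,q).$$
Then $H(1:t^p:t^{2p}:t^q)=H(1:t^{2p}:t^q)=wH(t)$ for every $t\in K^*$.

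**Lemma 3.** *Let $\xi,\eta$ be units. Either*
$$N(\xi-1,\eta-1)\le\tfrac5{22}H(1:\xi^2:\eta)+5\chi,\tag{4}$$
*or $\xi=at^p$ and $\eta=bt^q$, where $a,b\in\kappa^*$, $t$ is a unit, and $(p,q)$ has width at most $4$.*

*Proof.* If $\xi$ and $\eta$ are both constant, the second alternative holds with $t=1$. So assume they are not both constant.

Suppose first that $d\log\xi$ and $d\log\eta$ are linearly dependent over $\kappa$. Their residues are the integers $v(\xi)$ and $v(\eta)$, so $\eta^p/\xi^q$ is constant for some coprime $p\ge0$ and $q$. Choose $i,j$ with $ip+jq=1$ and put $t=\xi^i\eta^j$. Then $\xi=at^p$ and $\eta=bt^q$ with $a,b\in\kappa^*$. Moreover,
$$N(\xi-1,\eta-1)\le N(t-1)\le H(t)=H(1:\xi^2:\eta)/w.$$
So either $w\le4$ or (4) holds.

Otherwise, the ratio of the two forms is a nonconstant element of $L=\kappa(\xi,\eta)$ of height at most $\chi$. Hence $[K:L]\le\chi$. Consider the twelve monomials
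$$\xi^{-i}\eta^{-j},\qquad i,j\ge0,\quad i+2j\le5.$$
If they are linearly dependent over $\kappa$, then $[L:\kappa(\xi)]\le2$, so $N(\xi-1,\eta-1)\le H(\xi)\le2\chi$. If they are independent, we apply Lemma 2(b) with $n=11$. Each monomial is congruent to $1$ modulo the ideal $(\xi-1,\eta-1)$, so
$$11\,N(\xi-1,\eta-1)\le\tfrac52H(1:\xi^2:\eta)+55\chi.\qquad∎$$

## 4. Solutions depending on one unit

**Lemma 4.** *Suppose a non-exceptional solution of (1) has $x=\alpha t^p$ and $u=\beta t^q$, where $\alpha,\beta,t$ are units and $(p,q)$ has width $w\le4$. Then*
$$h\le8\chi+69E,\qquad\text{where } E=H(1:\lambda\alpha:\alpha^2:\beta).$$

*Proof.* Write
$$1+\lambda\alpha T^p+\alpha^2T^{2p}+\beta T^q=T^kG(T),\qquad G\in\mathcal O[T],\quad G(0)\ne0.$$
Then $y^2=t^kG(t)$, $\deg G\le4$ and $H(G)\le E$. At least one coefficient of $G$ is a unit.

We claim that $G$ has a root of odd multiplicity. Suppose not. Then $G$ is a square in $\overline K[T]$, and in particular its degree is even.

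- If $w=1$, then $(p,q)=(0,\pm1)$ and $x=\alpha$. Here $\deg G=1$ unless $Q(x)=0$, which is exceptional.
- If $w=2$, then $p=1$ and $q\in\{0,1,2\}$. So $y^2=R(x)$, where $R(X)=Q(X)+\beta\alpha^{-q}X^q$ shares two nonzero coefficients with $Q$. Thus $G$ is nonconstant, so it has degree $2$ and $R$ has zero discriminant. This forces $R=(X+\lambda/2)^2$, $(X\pm1)^2$ or $(\lambda X/2+1)^2$. Each is exceptional.
- If $w=3$, then $(p,q)=(1,3)$ or $(1,-1)$, and $\deg G=3$ is odd.
- If $w=4$, then $(p,q)=(1,4)$, $(2,1)$, $(1,-2)$ or $(2,3)$. The exponents occurring in $G$ are exactly $\{0,1,2,4\}$ or $\{0,2,3,4\}$. But in $(T^2+aT+b)^2$ with $b\ne0$, the coefficients of $T$ and $T^3$ vanish together.

This proves the claim. Let $\theta$ be a root of odd multiplicity.

Since some coefficient of $G$ is a unit, the leading coefficient has at most $E$ zeros outside $S$. Add them to $S$, and apply Lemma 1 to $G$ divided by its leading coefficient. The new Euler characteristic is $\chi_1\le\chi+8E$, and $\tau=t/\theta$ is a unit.

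We show that $H(\tau)\le2\chi_1$, and may assume that $\tau$ is nonconstant. Let $v$ be a zero of $\tau-1$ of order $m$. If $v\notin S$, then $v(t-\theta')=0$ for every other root $\theta'$, so $y^2=t^kG(t)$ forces $m$ to be even. As a section of $\Omega_C(S)$, the form $d\log\tau$ vanishes at $v$ to order $m$ if $v\in S$, and to order $m-1\ge m/2$ otherwise. Summing over $v$ gives $H(\tau)/2\le\chi_1$.

Hence $H(t)\le2\chi_1+H(\theta)\le2\chi+17E$, and $h\le4H(t)+E\le8\chi+69E$. ∎

## 5. Proof of Theorem A

Fix a non-exceptional solution and put $B=\chi+H(\lambda)$.

**Step 1: linearly dependent terms.** Suppose that $1,\lambda x,x^2,u$ are linearly dependent over $\kappa$. A minimal relation expresses one of its terms as a sum of at most three independent units. By Lemma 2(a), the ratio of any two terms in this relation has height at most $3\chi$.

If $u$ occurs in the relation, then $u=\beta x^q$ with $q\in\{0,1,2\}$ and $H(\beta)\le3\chi+H(\lambda)$. In this case take $t=x$, $\alpha=1$ and $p=1$. If $u$ does not occur, then $H(x)\le3\chi+H(\lambda)$. In this case take $t=u$, $\alpha=x$, $\beta=1$ and $(p,q)=(0,1)$. In both cases $E\le6B$, and Lemma 4 gives $h\le422B$.

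From now on the four terms are independent. In particular, $y\ne0$.

**Step 2: the zeros of $y$.** Put
$$\omega_0=d\log(1/u),\qquad\omega_1=d\log(\lambda x/u),\qquad\omega_2=d\log(x^2/u)\ne0.$$
Divide (1) by $u$, differentiate, and multiply by $u$. This gives
$$y\,(2\,dy+y\,\omega_0)=F(x)\,\omega_2,\qquad F(X)=X^2+\lambda\frac{\omega_1}{\omega_2}X+\frac{\omega_0}{\omega_2}.\tag{5}$$
We have $H(F)=H(\omega_2:\lambda\omega_1:\omega_0)\le B$, so $H(FQ)\le\chi+2H(\lambda)$.

Add the zeros of $\omega_2$ to $S$; there are at most $\chi$ of them. Then $F\in\mathcal O[X]$, and we apply Lemma 1 to $FQ$. From now on $\mathcal O$ and $N$ refer to the resulting curve and set. Their Euler characteristic satisfies
$$\chi_1\le2\chi+7(\chi+2H(\lambda))\le14B.$$

By (5), $y$ divides $F(x)=(x-\alpha_1)(x-\alpha_2)$ in $\mathcal O$. Hence $N(y)\le N(y,x-\alpha_1)+N(y,x-\alpha_2)$. Let $\alpha$ be the root giving the larger term, and put $\beta=-Q(\alpha)$. The element
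$$u-\beta=y^2-\big(Q(x)-Q(\alpha)\big)$$
lies in the ideal $(y,x-\alpha)$, so $N(y)\le2N(x-\alpha,u-\beta)$. Lemma 2(a), applied to (1), now gives
$$h\le2N(y)+6\chi_1\le4N(x-\alpha,u-\beta)+6\chi_1.\tag{6}$$

**Step 3: comparison.** If $\alpha\beta=0$, then $x-\alpha$ or $u-\beta$ is a unit, and (6) gives $h\le6\chi_1\le84B$.

Otherwise $\alpha$ and $\beta$ are units: $\alpha$ is a root of $FQ$, and $-\beta$ is a product of two differences of roots. Also
$$H(\alpha)\le B,\qquad H(\beta)\le H(1:\lambda\alpha:\alpha^2:\beta)=H(1:\lambda\alpha:\alpha^2)\le3B.$$
Apply Lemma 3 to $\xi=x/\alpha$ and $\eta=u/\beta$.

If its second alternative holds, then $x=a\alpha t^p$ and $u=b\beta t^q$. Lemma 4 applies with $E\le3B$ and gives $h\le8\chi_1+207B\le319B$.

If (4) holds, we use $H(1:\xi^2:\eta)\le h+2H(\alpha)+H(\beta)\le h+5B$. Then (6) gives
$$h\le\tfrac{10}{11}(h+5B)+26\chi_1.$$
Therefore $h\le50B+286\chi_1\le4054B\le2^{12}B$. ∎

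## 6. Threefolds and sharpness

**Proof of Theorem B.** Over a finite extension $K'$ of $K$, choose coordinates in which the two lines are $X_0=0$ and $X_1=0$. Their common point is not on the conic, so we can complete the square in $X_2$. Neither line is tangent to the conic, so after enlarging $K'$ and rescaling $X_0$ and $X_1$, the conic becomes
$$X_2^2=X_1^2+\lambda X_0X_1+X_0^2.$$
Let $M\in\mathrm{GL}_3(K')$ be this change of coordinates. Assume first that $\lambda\ne0$, as is the case for every non-isotrivial family.

Choose a finite set $S_0\subset C$ outside which $K'/K$ is unramified, $M$ and $M^{-1}$ are regular, and $\lambda$ has no zero or pole. These data are computable from $D$ alone.

View a section $\sigma$ as a point of $\mathbb P^2(K)$. If it avoids $D$ outside $S$, then $M\sigma=(1:x:y)$ gives a solution of (1) relative to the preimage of $S\cup S_0$. Let $\delta$ be the degree of $C$ in its chosen embedding. If the solution is not exceptional, Theorem A gives
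$$\deg\sigma(C)=H(\sigma)+\delta\le2^{11}\big(\chi+\#S_0+H(\lambda)\big)+H(M^{-1})+\delta,$$
where $H(M^{-1})$ is the projective height of the entries. This is the required bound.

For $\lambda=0$, which [Tu] excludes, delete the term $\lambda x$ throughout. Only the list of cases in Lemma 4 changes.

- For $w=2$, the polynomial $R$ may be the monomial $X^2$ or $1$. Both cases are already in (2).
- For $(p,q)=(1,4)$ or $(1,-2)$, the polynomial $G$ is quadratic in $T^2$ and may be a square. This gives the four conics $\pm y=1+x^2/2$ and $\pm y=x+1/(2x)$. ∎

**Sharpness.** Let $\lambda\ne0,\pm2$. Enlarge $K$ and $S$ once, so that $Q$ splits, $\lambda$ and $\lambda\pm2$ are units, and a nonconstant unit exists. For every unit $t$, each row below solves (1).

| $x$ | $\pm y$ | $u$ |
|---|---|---|
| $t$ | $t+1$ | $(2-\lambda)t$ |
| $t$ | $t-1$ | $-(2+\lambda)t$ |
| $t$ | $t+\lambda/2$ | $\lambda^2/4-1$ |
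| $t$ | $\lambda t/2+1$ | $(\lambda^2/4-1)t^2$ |
| a root of $Q$ | $t$ | $t^2$ |

Thus each of the ten lines carries solutions of unbounded height with $\chi$ fixed, and none can be removed from the exceptional set.

**The split case.** When $\lambda$ is constant, the exceptional curves are defined over $\kappa$. Hence every curve in the complement of the conic and the two lines has degree at most $\max(2,\,2^{11}\chi)$, where $\chi$ is computed on its normalization. This recovers [CZ1, Theorem 1.1] with a smaller constant.
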